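# Ostwald Ripening in Two Dimensions: Pairwise Interactions with Controlled Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a sequence of explicit pairwise exchange laws for Ostwald ripening in two dimensions and bound their deviation from the full diffusion problem. The screened law of Levitan and Domany is the first member. For any configuration, the error of each member is bounded by the first omitted term and a computable multipole term. For an infinite system of weakly correlated droplets at small area fraction $\varphi$, the $k$th correction leaves a relative error $O(|\log\varphi|^{-(k+1)/2})$, and optimal truncation leaves a power of $\varphi$. For uncorrelated droplets the Levitan–Domany law has the same leading rms error as mean field theory, and no two-body exchange law gains more than a factor $\sqrt2$. A damped version with multipoles converges geometrically at any area fraction, at a rate independent of the number of droplets.

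PACS numbers: 64.75.+g, 64.60.My

When a minority phase is dispersed as droplets, the small ones dissolve and feed the large ones by diffusion. This is Ostwald ripening, and at late times it makes the mean radius grow as $t^{1/3}$ [1]. In thin films the droplets stay nearly circular up to sizable area fractions [2]. A state is then a family of disjoint disks $D_j$, with centers $x_j$, radii $R_j$ and separations $X_{ij}=|x_i-x_j|$.

The most detailed description of the process is the Cahn–Hilliard equation [3]. For sharp circular interfaces and quasi-static diffusion one has instead, in suitable units,

$$
\nabla^2c=0,\qquad c|_{\partial D_j}=a_j\equiv\frac1{R_j},\qquad q_i\equiv R_i\dot R_i=\frac1{2\pi}\oint_{\partial D_i}\partial_rc\,ds. \tag{1}
$$

"Exact" will always refer to Eq. (1), with all multipoles kept. Numerical solutions of this problem [4] give growth rates but no formula for them. Marqusee's mean field theory [5] gives a formula but ignores the positions, and its classical extensions [6] are formal. Levitan and Domany [7] (LD) proposed the closed pairwise law

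$$
q_i^{\rm LD}=\sum_{j\ne i}g_ig_jK_0(X_{ij}/\zeta)\,(a_j-a_i),\qquad g_j=\frac1{K_0(R_j/\zeta)}. \tag{2}
$$

Here $K_0$ is the MacDonald function. With $n$ droplets per unit area, the screening length $\zeta\gg R_j$ solves

$$
2\pi n\zeta^2g=1,\qquad g\equiv\langle g_j\rangle. \tag{3}
$$

Equation (2) conserves area and compares well with experiment, but it came without an error estimate.

Rigorous work has since established the screened continuum limit [8], error estimates and first-order corrections in three dimensions [9], leading fluctuations for randomly perforated domains [10], and decay bounds for capacitance matrices [11]. Höfer and Velázquez [12] proved geometric convergence of a damped method of reflections for the screened equation in three dimensions. For the unscreened equation their damping depends on position, and their convergence theorem gives no rate. To our knowledge, none of these works determines the error of Eq. (2) or gives pair couplings of arbitrary, controlled accuracy.

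We do both here. We expand about an effective medium, as is usual in multiple scattering theory [13], and control the expansion through its residual, an idea familiar from numerical analysis [14]. The key point is that the error summed over all partners of a droplet needs no stability estimate. This gives a bound for every configuration, Eq. (11), and then an estimate to all orders, Eq. (17). Next we find the sharp error of all two-body laws, Eqs. (19) and (22). Finally we remove the restriction to small $\varphi$, Eq. (26).

Equation (1) is itself a pairwise law. Throughout, the radii and the number of centers per unit square are bounded. Let $h_j(x)$ be the probability that a Brownian path from $x$ meets $D_j$ before any other droplet. It is harmonic outside the droplets and equals $\delta_{jl}$ on $D_l$. Since planar Brownian motion is recurrent, $\sum_jh_j=1$. Thus $c=\sum_ja_jh_j$ and

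$$
q_i=\sum_{j\ne i}W_{ij}(a_j-a_i),\qquad W_{ij}=\frac1{2\pi}\oint_{\partial D_i}\partial_rh_j\,ds. \tag{4}
$$

Up to a negative factor, $W$ is Maxwell's capacitance matrix. It is symmetric, with nonnegative off-diagonal entries and zero row sums. Any symmetric approximation to $W$, used in Eq. (4), conserves area exactly.

On $\partial D_l$ the derivatives $\partial_rh_j$ with $j\ne l$ are nonnegative and add up to $-\partial_rh_l$. Let $d_l$ be the distance from $x_l$ to the nearest other disk. The maximum principle gives $h_l\ge\log(d_l/r)/\log(d_l/R_l)$ for $R_l\le r=|x-x_l|\le d_l$. Therefore

$$
\frac1{2\pi}\sum_j\oint_{\partial D_l}|\partial_rh_j|\,ds\le2\gamma_l,\qquad\gamma_l=\frac1{\log(d_l/R_l)}. \tag{5}
$$

Now choose any length $\zeta$ as the unit, and write $K(x)=K_0(|x|)$ and $Gu=K*u/2\pi=(1-\nabla^2)^{-1}u$. Consider a trial field

$$
\psi=Gu-K*\sigma,\qquad\nabla^2\psi=\psi-u+2\pi\sigma. \tag{6}
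$$

Here $\sigma=\sum_j\sigma_j$, where $\sigma_j$ sits at the center or on the boundary of $D_j$ and has total charge $Q_j$. Both $u$ and $\sigma$ decay exponentially. The flux of $\nabla\psi$ out of $D_j$ is $2\pi Q_j+\int_{D_j}(\psi-u)$. Apply Green's theorem to $\psi$ and $h_j$ outside the droplets, cutting $\psi$ off at a large distance and then removing the cutoff. For any $i$ this gives

$$
2\pi(W_{ij}-Q_j)=\int_{\mathbb R^2}h_j(\psi-u)\,dx-\sum_l\oint_{\partial D_l}(\psi-\delta_{il})\,\partial_rh_j\,ds .
$$

Take absolute values, sum over $j$, and use $\sum_jh_j=1$ and Eq. (5):

$$
\sum_j|W_{ij}-Q_j|\le\frac1{2\pi}\int|\psi-u|\,dx+2\sum_l\gamma_l\max_{\partial D_l}|\psi-\delta_{il}|. \tag{7}
$$

To construct trial fields, introduce the difference between the droplets and a uniform absorbing medium,

$$
\nu=\sum_lg_l\delta_{x_l}-\frac{dx}{2\pi}.
$$

Put $Y_0(x,x')=K(x-x')$ for $x\ne x'$ and $Y_0(x,x)=0$, and define

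$$
Y_{p+1}(x,x')=-\int Y_0(x,y)\,Y_p(y,x')\,\nu(dy). \tag{8}
$$

Each $Y_p$ is symmetric and decays exponentially. Our couplings are

$$
W^{(k)}_{ij}=g_ig_j\sum_{p=0}^kY_p(x_i,x_j), \tag{9}
$$

and $q_i^{(k)}$ denotes the corresponding rate (4). The case $k=0$ is Eq. (2). The continuous integrations are elementary, since $G^pK=(X/2)^pK_p(X)/p!$. In particular,

$$
W^{(1)}_{ij}=g_ig_j\Big[K_0(X_{ij})+\tfrac12X_{ij}K_1(X_{ij})-\sum_{l\ne i,j}g_lK_0(X_{il})K_0(X_{lj})\Big]. \tag{10}
$$

The correction replaces the average screening of the pair by its actual screening. The sum over $l$ factorizes, so all the $q_i^{(1)}$ follow from two passes of screened pair sums. Negative couplings, if they occur, may be set to zero, which only brings them closer to $W_{ij}$.

In Eq. (6) take $u=g_i\sum_{p\le k}Y_p(\cdot,x_i)$ and point charges $Q_l=g_l[u(x_l)-\delta_{il}]$. Then $Q_j=W^{(k)}_{ij}$ for $j\ne i$, and Eq. (8) gives $\psi-u=g_iY_{k+1}(\cdot,x_i)$ away from the centers. The function $\psi_l=\psi+Q_lK(\cdot-x_l)$ is continuous on $D_l$. By the same recursion,

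$$
\psi_l(x_l)=u(x_l)+g_iY_{k+1}(x_l,x_i).
$$

Since $Q_lK_0(R_l)=u(x_l)-\delta_{il}$, on $\partial D_l$ we have

$$
\psi-\delta_{il}=g_iY_{k+1}(x_l,x_i)+\psi_l-\psi_l(x_l).
$$

Let $\omega_l=\max_{\partial D_l}|\psi_l-\psi_l(x_l)|$, which measures the neglected multipoles. Equation (7) now shows that, *for every configuration, every $\zeta$ and every $k$,*

$$
\sum_{j\ne i}|W_{ij}-W^{(k)}_{ij}|\le\frac{g_i}{2\pi}\int|Y_{k+1}(x,x_i)|\,dx+2\sum_l\gamma_l\big[g_i|Y_{k+1}(x_l,x_i)|+\omega_l\big]. \tag{11}
$$

The right side can be evaluated without solving Eq. (1), for any state reached in a simulation or an experiment.

To find its size at small $\varphi$, consider a translation-invariant ensemble in the infinite plane. Let $R_j/R$ have a fixed distribution on $(0,1]$, and let the centers be at least $4R$ apart. Fix $\zeta=1$ by Eq. (3), so that $\nu$ has zero mean and $n=1/(2\pi g)$. From $\varphi=\pi n\langle R_j^2\rangle$ and $K_0(R)\simeq\log(1/R)$ we get

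$$
g\simeq\frac2{\log(1/\varphi)},\qquad g_j\le Cg,\qquad R\le C\varphi^{1/2}.
$$

Let $\kappa_r$ be the connected $r$-droplet correlation function, taken as a density with respect to positions and to the one-droplet size distribution. We call the ensemble *weakly correlated* if, on every product of $r$ unit squares,

$$
\Big\|\sup_{\rm radii}|\kappa_r|\Big\|_{L^2}\le r!\,C_0^r\,n. \tag{12}
$$

This allows connected correlations among positions and radii of relative size $g^{r-1}$, where $1/g$ is of the order of the number of droplets in a screening area. It holds for the equilibrium gas of hard disks of diameter $4R$ with independently assigned radii [15].

Below, $\mathbb E$ is the ensemble average, $\langle\cdot\rangle$ is the average per droplet, and $\|f\|_p=\langle|f_i|^p\rangle^{1/p}$. Constants depend only on $C_0$ and the shape of the size distribution. Note that $\langle f\rangle=2\pi\,\mathbb E\sum_igf_i$, with the sum over the centers in a unit square.

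All the averages we need follow from one graph estimate. Call a measure $\sum_jw(R_j)\delta_{x_j}+w_0\,dx$ *admissible* if $|w|\le Cg$ and $|w_0|\le C$, and *centered* if its mean also vanishes. Take a connected graph with $m\le1/g$ vertices, at most $m+1$ edges, and degrees at most four. Confine one vertex to a unit square, and integrate each vertex against an admissible measure, $m_0$ of which are centered.

Let the integrand be nonrandom and bounded by a product over the edges of

$$
Ce^{-X/2}\big(1+\log(1/[X])\big),\qquad[X]=\min(X,1),
$$

where $X$ is the length of the edge. Up to four edges may carry an extra factor $[X]^{-1/16}$. An edge of length zero counts as $C$. *The resulting integral $I$ satisfies*

$$
|\mathbb E\,I|\le C^m(mg)^{m_0/2}. \tag{13}
$$

To prove this, divide the vertices into *groups* that sit on the same droplet. Then expand in connected correlations, which joins groups into *clusters*. A vertex that forms a cluster by itself carries the mean of its measure, including the continuous part. Hence no centered vertex is alone, and the number $b$ of clusters satisfies $m-b\ge m_0/2$.

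Assign a unit square to each group. The exponential factors along a spanning tree bound the sum over assignments by $C^m$. Within the squares, use the Cauchy–Schwarz inequality to separate the $\kappa_r$ from the singular edge factors. By Eq. (12), a cluster of $s$ vertices in $r$ groups then contributes at most $r!\,C^sg^{s-1}$.

It remains to bound the $L^2$ norm of the singular factors. For an edge between groups of sizes $s\le s'$, use

$$
1+\log(1/[X])\le16s\,[X]^{-1/(16s)}.
$$

Integrate the groups in order of increasing size. A group of size $s$ has at most $4s$ remaining edges, so their exponents add up to at most $1/4$, or $1/2$ with the extra factors. After squaring, the total exponent is at most one, and Hölder's inequality bounds the integration by a constant.

The prefactors $16s$ are controlled by a rooted spanning tree of the original graph. It assigns all but two edges to distinct endpoints. The product of the prefactors is therefore at most $C^mm^2\prod s^s\le C^m\prod s!$, with the products over groups and a new $C$.

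Thus each partition contributes at most $C^mg^{m-b}\prod r!\prod s!$. The factorials count the orderings of groups within clusters and of vertices within groups. There are at most $3^mm!/b!$ such ordered structures with $b$ clusters: list the vertices, and mark each gap as continuing a group, starting a group, or starting a cluster. Since $m!/b!\le m^{m-b}$, summing over $b\le m-m_0/2$ proves Eq. (13).

We apply this to Eq. (11). Put $\hat\mu=g\sum_l\delta_{x_l}+dx$ and

$$
N_p=\int e^{|x-x_i|}\,Y_p(x,x_i)^2\,\hat\mu(dx),\qquad M=\int e^{-|x-x_i|}\,\hat\mu(dx).
$$

The graph for $\langle N_p^2\rangle$ consists of four chains starting at $x_i$. It has $m=4p+3$ vertices, $m+1$ edges and $m_0=4p$. By the triangle inequality, the growing weights use up only half of the exponential decay of each $K$. Equation (13) gives

$$
\|N_p^{1/2}\|_4\le C\,[C(p+1)g]^{p/2},\qquad\|M^{1/2}\|_4\le C. \tag{14}
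$$

Hence $U=1+\sum_{p\le k+1}N_p^{1/2}$ has $\|U\|_4\le C$ for $k\le c_1/g$, where $c_1>0$ is a small constant. The definitions also give

$$
\int e^{|x-x_i|}u^2\,dx\le Cg^2U^2,\qquad|Q_l|\le CgUe^{-X_{il}/2},\qquad|Y_{k+1}(x_l,x_i)|\le g^{-1/2}Ue^{-X_{il}/2}. \tag{15}
$$

Multipoles and close pairs are both controlled by

$$
Z_l=R^{1/16}\Big(1+\sum_{j\ne l}e^{-X_{lj}/2}[X_{lj}]^{-1/16}\Big).
$$

For $|y|\le R$ we have

$$
\int e^{|x|}\,|K(x-y)-K(x)|^2\,dx\le CR,
$$

and $|K(x-y)-K(x)|\le CR\,e^{-|x|}/[\,|x|\,]$ when $|x|\ge4R$. Apply the first bound to $Gu$, through the Cauchy–Schwarz inequality, and the second to the point charges. With Eq. (15) and $R\le[X_{lj}]$, this yields

$$
\omega_l\le CgUe^{-X_{il}/2}Z_l .
$$

Next, $\gamma_l\le1/\log3<1$ always. If no other center lies within $\sqrt R$ of $x_l$, then $\gamma_l\le Cg$. If one does, then $Z_l\ge e^{-1/2}R^{1/32}$. In both cases $\gamma_l\le Cg+CR^{-1/32}Z_l$.

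Define the error of the couplings of droplet $i$, relative to their natural scale $g$, as

$$
E_i^{(k)}=\frac1g\sum_{j\ne i}|W_{ij}-W_{ij}^{(k)}|.
$$

Inserting the preceding bounds in Eq. (11) gives

$$
E_i^{(k)}\le C(N_{k+1}M)^{1/2}+Cg^{-1/2}R^{-1/32}UV,\qquad V=\sum_le^{-X_{il}/2}Z_l. \tag{16}
$$

The graphs for $\langle V^4\rangle$ are trees with at most nine vertices, and each sum over droplets is $1/g$ times an admissible measure. So $\|V\|_4\le Cg^{-2}R^{1/16}$, and the second term of Eq. (16) has rms value at most $Cg^{-5/2}R^{1/32}$. Together with Eq. (14), this proves the main result: *for weakly correlated droplets, small $\varphi$, and $0\le k\le c_1/g$,*

$$
\boxed{\;\|E^{(k)}\|_2\le[C(k+1)g]^{(k+1)/2}+C\varphi^{1/65}.\;} \tag{17}
$$

Each order gains a factor $|\log\varphi|^{-1/2}$ in this bound. For $k=\lfloor c_1/g\rfloor$ and $c_1$ small enough, the first term is at most $e^{-c_1/g}$. *The error is then $O(\varphi^\tau)$ for some $\tau>0$.* We have not optimized the exponents.

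The growth rates inherit this accuracy. If $R_j/R$ is bounded away from zero, then $|q_i-q_i^{(k)}|\le CgE_i^{(k)}/R$. Otherwise, symmetry of the couplings and translation invariance give

$$
\langle|q_i-q_i^{(k)}|\rangle\le2g\,\|a\|_2\,\|E^{(k)}\|_2 .
$$

This covers size distributions of the Lifshitz–Slyozov type, whose density vanishes as $R_j^2$ at the origin.

We now show that the dependence of Eq. (10) on third droplets cannot be avoided. Take the hard-disk gas with independent radii, drawn from a nondegenerate distribution with $R_j/R$ bounded away from zero. Then $g_j=g(1+O(g))$. Let $a_*$ be the standard deviation of $a_j$, and put

$$
\beta_j=\frac{a_j-\langle a\rangle}{a_*},\qquad\xi_i=g\sum_{j\ne i}K_0(X_{ij})\beta_j,\qquad\delta_i=g\sum_{j\ne i}K_0(X_{ij})-1.
$$

Remainders in what follows are meant in the rms sense.

With $\mu=\nu+dy/2\pi$ and $\mu_\beta=\sum_jg_j\beta_j\delta_{x_j}$, the corrected law reads

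$$
\frac{q_i^{(1)}}{a_*g_i}=\int(Y_0+Y_1)(x_i,y)\,[\mu_\beta(dy)-\beta_i\,\mu(dy)].
$$

Since $\int K\,dy=2\pi$, we have $\int Y_1\,dy/2\pi=-\int Y_0\,d\nu$. Therefore

$$
\int(Y_0+Y_1)\,d\mu=1+\int Y_1\,d\nu=1+O(g),
$$

by Eq. (13). Also, $\mu_\beta$ is the centered measure $g\sum_j\beta_j\delta_{x_j}$ plus $g$ times an admissible one. Equation (13) then gives $\int Y_1\,d\mu_\beta=O(g)$ and $\int Y_0\,d\mu_\beta=\xi_i+O(g)$. By Eq. (17), $q_i^{(1)}$ is exact to this order.

We compare with Eq. (2) and with the mean field law $q_i^{\rm MF}=g_i(\langle g_ja_j\rangle/g-a_i)$. In units of $a_*g$, up to $O(g)$,

$$
q_i=-\beta_i+\xi_i,\qquad q_i^{\rm MF}=-\beta_i,\qquad q_i^{\rm LD}=-\beta_i+\xi_i-\beta_i\delta_i. \tag{18}
$$

To evaluate the variances, put $x_i=0$. Let $z$ be the activity of the gas, and let $\chi(y)$ equal one if a further center can be inserted at $y$, and zero otherwise. Define

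$$
\Delta=\sum_{j\ne i}K(x_j)-z\int K\chi\,dy.
$$

For a function $H$ of the other centers, write $H_y$ for its value after inserting a center at $y$. The Georgii–Nguyen–Zessin insertion identity [16] gives

$$
\langle\Delta H\rangle=z\int K(y)\,\langle\chi(y)(H_y-H)\rangle\,dy .
$$

Hence $\langle\Delta\rangle=0$, and $\langle\Delta\sum_jf(x_j)\rangle=\langle\sum_jK(x_j)f(x_j)\rangle$ for any test function $f$.

For $|y|>4R$ we have $\langle1-\chi(y)\rangle=O(\varphi)$, and $z=n(1+O(\varphi))$. Thus $\Delta=\sum_jK(x_j)-1/g+O(\varphi^{1/2}/g)$, so that $\delta_i=g\Delta+O(\varphi^{1/2})$. Since $\int K^2dy=\pi$,

$$
\langle\Delta^2\rangle\simeq\Big\langle\sum_jK(x_j)^2\Big\rangle\simeq\pi n=\frac1{2g}.
$$

It follows that $\langle\xi^2\rangle\simeq\langle\beta^2\delta^2\rangle\simeq g/2$ and $\|q\|_2\simeq a_*g$. Equation (18) now gives, as $\varphi\to0$,

$$
\frac{\|q-q^{\rm LD}\|_2}{\|q\|_2}\simeq\frac{\|q-q^{\rm MF}\|_2}{\|q\|_2}\simeq\frac1{\sqrt{\log(1/\varphi)}},\qquad\frac{\|q-q^{(1)}\|_2}{\|q\|_2}=O\Big(\frac1{\log(1/\varphi)}\Big). \tag{19}
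$$

The LD law correctly captures $\xi_i$, the influence of the neighbors' radii. But it adds a spurious term $\beta_i\delta_i$ of the same size. This term enters at the step in Ref. [7] where the fluctuating sum $\sum_jg_jK_0(X_{ij})$ is identified with unity.

No retuning of $\zeta$ or of the kernel removes the error. Consider any two-body exchange law,

$$
\tilde q_i=F_0(R_i)+\sum_{j\ne i}F(X_{ij};R_i,R_j),\qquad F(X;R,R')=-F(X;R',R). \tag{20}
$$

The antisymmetry says that what one droplet gains from an exchange, the other loses. The functions $F_0$ and $F$ are bounded, and $\sup_{R,R'}|F|$ is integrable over the plane. Otherwise they may depend on the ensemble in any way.

Let $F_1(X)$ be the average of $F(X;R_i,R_j)\beta_j$ over both radii. Averaging over radii at fixed positions turns $\tilde q_i\xi_i$ into $g\sum_jK(x_j)F_1(X_{ij})$. By antisymmetry, it turns $\tilde q_i\beta_i$ into a constant minus $\sum_jF_1(X_{ij})$. The insertion identity therefore gives, exactly,

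$$
\langle\tilde q\,\Xi\rangle=0,\qquad\Xi_i=\xi_i+g\beta_i\Delta. \tag{21}
$$

On the other hand $\|\Xi\|_2\simeq\sqrt g$, and Eq. (18) gives $\langle q\,\Xi\rangle\simeq a_*g^2/2$. By the Cauchy–Schwarz inequality, *every law of the form (20) satisfies*

$$
\frac{\|q-\tilde q\|_2}{\|q\|_2}\ge\frac{1-o(1)}{\sqrt{2\log(1/\varphi)}}. \tag{22}
$$

The bound is attained by $(q^{\rm LD}+q^{\rm MF})/2$, whose error in Eq. (18) is $\Xi/2$ to leading order. Thus Eq. (10) is asymptotically more accurate than the whole class (20), and by an unbounded factor.

The last three estimates (17), (19) and (22) need small $\varphi$. To reach area fractions such as the experimental $\varphi=0.13$ [2], we keep the multipoles and damp the recursion. Consider a torus of any size, with $K$ periodized and any fixed $\zeta=1$. Assume only that:

- the radii lie between fixed positive bounds;
- the gaps between droplets, including periodic images, have a fixed positive lower bound;
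- every point lies within a fixed distance of a center.

The area fraction and the correlations are otherwise arbitrary, and constants now depend on these bounds alone.

Place $\sigma_j$ on $\partial D_j$. Let $t_j$ be the response of an isolated droplet, which maps the boundary value $e^{i\ell\vartheta}$ to the charge $e^{i\ell\vartheta}d\vartheta/[2\pi I_\ell(R_j)K_\ell(R_j)]$. Start from zero and iterate, with $\psi$ given by Eq. (6),

$$
u\to u+\theta(\psi-u),\qquad\sigma_j\to\sigma_j+\theta\,t_j\big(\psi|_{\partial D_j}-a_j\big). \tag{23}
$$

For $\theta=1$ and point charges, this is the recursion that generates Eq. (9). At a fixed point $\psi=u$, so $\psi$ solves Eq. (1) and $Q_j=q_j$.

Give $u$ the norm of $L^2(dx/2\pi)$. Let $\|\sigma\|^2$ be the sum of the self-energies $\iint K_0\,d\sigma_j\,d\bar\sigma_j$ of the isolated droplets. Each step multiplies the error by $1-\theta\mathcal A$, where

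$$
\mathcal A=\begin{pmatrix}1-G&B\\-B^*&A\end{pmatrix},\qquad B\sigma=K*\sigma,\qquad(B^*u)_j=t_j\,Gu,\qquad(A\sigma)_j=t_j\,K*\sigma. \tag{24}
$$

We need three inequalities:

$$
\begin{gathered}
|(u,B\sigma)|^2\le(u,Gu)(\sigma,A\sigma),\qquad C^{-1}\le A\le C,\\
\|u\|^2\le C\big[(u,(1-G)u)+\|B^*u\|^2\big].
\end{gathered} \tag{25}
$$

The first is the Cauchy–Schwarz inequality for the positive definite kernel $K$.

For the second, $(\sigma,A\sigma)^{1/2}$ is the norm dual to $\|v\|_{H^1}$, where $\|v\|_{H^1}^2=\int(|\nabla v|^2+|v|^2)\,dx/2\pi$. The same holds for $\|\sigma_j\|$ in the plane. Choose cutoffs $\eta_j$ equal to one on $D_j$, with disjoint supports and bounded gradients. Then

$$
\Big|\int v\,d\sigma\Big|\le\sum_j\|\eta_jv\|_{H^1}\|\sigma_j\|\le C\|v\|_{H^1}\|\sigma\|,
$$

which is the upper bound. The test function $v=\sum_j\eta_j\,K_0*\bar\sigma_j$ has $\int v\,d\sigma=\|\sigma\|^2$ and $\|v\|_{H^1}\le C\|\sigma\|$, which gives the lower bound.

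For the third, put $v=Gu$, so that $(u,(1-G)u)=\|u-v\|^2+\|\nabla v\|^2$. The $\ell=0$ modes show that $\|B^*u\|^2$ controls the sum of the squared means of $v$ over the circles. Now apply Poincaré's inequality on disks of fixed radius about the centers, which cover the torus with bounded overlap.

We locate the spectrum by an argument of the kind used for saddle point matrices [17]. Suppose that $(\mathcal A-\lambda)(u,\sigma)\to0$ along a sequence of unit vectors. Pass to a subsequence on which all the scalar products converge.

First, $\lambda\ne0$. Otherwise the real part of the quadratic form gives $(u,(1-G)u)+(\sigma,A\sigma)\to0$. Then $\sigma\to0$, hence $B^*u\to0$, and Eq. (25) forces $u\to0$, a contradiction.

If one of $u,\sigma$ tends to zero, $\lambda$ belongs to the spectrum of $A$ or of $1-G$. If neither does, let $\alpha\in[0,1]$ and $\alpha'\in(0,\|A\|]$ be the limiting Rayleigh quotients of $1-G$ and $A$. Pair the two rows of Eq. (24) with $u$ and $\sigma$ and multiply the results:

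$$
(\lambda-\alpha)(\lambda-\alpha')=-\varepsilon,\qquad0\le\varepsilon\le(1-\alpha)\alpha'.
$$

A real root lies between $\alpha$ and $\alpha'$. A nonreal root satisfies $|\lambda|^2=\alpha\alpha'+\varepsilon\le\alpha'\le2\,{\rm Re}\,\lambda$. In every case,

$$
|1-\theta\lambda|<1\qquad\text{for }0<\theta<\min(1,2/\|A\|).
$$

The spectral radius of a bounded operator is attained at an approximate eigenvalue, so that of $1-\theta\mathcal A$ is below one. The inequalities (25) hold with common constants for all the configurations considered. We may therefore apply the argument to the orthogonal sum of their operators. For a fixed small $\theta$, this gives $\|(1-\theta\mathcal A)^k\|\le C\rho^k$ with the same $C$ and $\rho<1$ for all of them.

After $k$ steps the charges are $Q_i=\sum_jW^{[k]}_{ij}a_j$. The matrix $W^{[k]}$ is symmetric, because the lower diagonal block of any real polynomial in $\mathcal A$ is self-adjoint. It thus defines an area-conserving pairwise law, and

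$$
\|W-W^{[k]}\|_{\ell^2\to\ell^2}\le C\rho^k. \tag{26}
$$

Apply this to the vector $(a_j)$ and to the constant vector. *The rms error of the growth rates is at most $2C\rho^k\max_ja_j$, independently of the number of droplets.* Equation (7), which holds unchanged on the torus, bounds the error of any given iterate.

In summary, the screened pair interaction of Levitan and Domany is the leading term of an expansion whose error can be bounded for any configuration. For dilute, weakly correlated droplets, the expansion is valid to all orders in $|\log\varphi|^{-1/2}$ and reaches an accuracy that is a power of $\varphi$. Its first correction already outperforms every two-body exchange law, and with damping and multipoles it converges at finite area fraction.

These results concern the instantaneous growth rates of circular droplets. We have not treated the drift of the centers, nor proved that the evolution preserves condition (12). Equations (11) and (26) do not use that condition, and apply to correlated late-time states under their stated geometric assumptions.

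---

[1] I. M. Lifshitz and V. V. Slyozov, J. Phys. Chem. Solids **19**, 35 (1961); C. Wagner, Z. Elektrochem. **65**, 581 (1961).

[2] O. Krichevsky and J. Stavans, Phys. Rev. E **52**, 1818 (1995).

[3] T. M. Rogers and R. C. Desai, Phys. Rev. B **39**, 11956 (1989).

[4] N. Akaiwa and D. I. Meiron, Phys. Rev. E **51**, 5408 (1995).

[5] J. A. Marqusee, J. Chem. Phys. **81**, 976 (1984).

[6] M. Marder, Phys. Rev. A **36**, 858 (1987); Q. Zheng and J. D. Gunton, Phys. Rev. A **39**, 4848 (1989). For screening in three dimensions, see J. A. Marqusee and J. Ross, J. Chem. Phys. **80**, 536 (1984).

[7] B. Levitan and E. Domany, arXiv:cond-mat/9709021 and arXiv:cond-mat/9709023.

[8] B. Niethammer and F. Otto, Calc. Var. **13**, 33 (2001); Commun. Pure Appl. Math. **54**, 361 (2001).

[9] A. Garroni and B. Niethammer, Ann. Inst. H. Poincaré C **19**, 371 (2002); A. Hönig, B. Niethammer, and F. Otto, J. Stat. Phys. **119**, 61 and 123 (2005).

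[10] R. Figari, E. Orlandi, and S. Teta, J. Stat. Phys. **41**, 465 (1985); M. Biskup and R. Fukushima, arXiv:2610.18013.

[11] H. Ammari and C. Thalhammer, arXiv:2611.16978. They also use the Brownian representation of the capacitance matrix.

[12] R. M. Höfer and J. J. L. Velázquez, Arch. Ration. Mech. Anal. **227**, 1165 (2018); arXiv:1603.06750.

[13] M. Lax, Rev. Mod. Phys. **23**, 287 (1951); M. Muthukumar and R. I. Cukier, J. Stat. Phys. **26**, 453 (1981).

[14] L. Fox, P. Henrici, and C. Moler, SIAM J. Numer. Anal. **4**, 89 (1967).

[15] Let $z$ be the activity and $S=16\pi R^2$ the excluded area. For $ezS<1$ the Mayer series $\kappa_r=\sum_{l\ge0}(z^{r+l}/l!)\int\Phi_{r+l}$ converges, the integral being over $l$ extra points. The Ursell functions obey the tree bound $\int|\Phi_s|\,dx_2\cdots dx_s\le s^{s-2}S^{s-1}$. See O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. Bak (Benjamin, New York, 1967), and D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Chap. 4. For small $zS$ this gives $\int|\kappa_r|\,dx_2\cdots dx_r\le r!\,C^rz(zS)^{r-1}$. The $r$-point correlation functions lie between $0$ and $z^r$, so also $|\kappa_r|\le r!\,(2z)^r$. Multiplying the two bounds shows that the norm in Eq. (12) is at most $r!\,C^rz(z^2S)^{(r-1)/2}$. This suffices, since $z\simeq n$ and $z^2S=O(\varphi/g)$.

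[16] H.-O. Georgii, Commun. Math. Phys. **48**, 31 (1976); X. X. Nguyen and H. Zessin, Math. Nachr. **88**, 105 (1979). For a hard-core gas with configuration $\Omega$, the identity is $\mathbb E\sum_jf(x_j,\Omega\setminus x_j)=z\int\mathbb E[\chi(y)f(y,\Omega)]\,dy$. It also holds for the environment of a typical droplet, with that droplet's exclusion disk included in $\chi$.

[17] M. Benzi and V. Simoncini, Numer. Math. **103**, 173 (2006).
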